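\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Nsc}{N^{\mathrm{sc}}}
\newcommand{\Csc}{\mathfrak C^{\mathrm{sc}}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\sCat}{\mathsf{sCat}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Map}{Map}
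\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inn}{inn}

\begin{document}

\title{The homotopy coherent nerve of non-fibrant simplicial categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homotopy coherent nerve preserves and reflects all weak equivalences of simplicial categories, with no fibrancy assumption. We prove the same for the scaled nerve of marked simplicial categories and for the dendroidal nerve of simplicial operads.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Overview of results}

The standard way to pass from a simplicial category $\cC$ to a simplicial set is Cordier's \emph{homotopy coherent nerve} $N\cC$ \cite{Cor}. Cordier and Porter \cite{CP} showed that $N\cC$ is a quasi-category when $\cC$ is locally Kan. By work of Joyal and Lurie \cite{HTT} (see also \cite{DS}), the functor $N$ and its left adjoint $\fC$ form a Quillen equivalence between Joyal's model structure and Bergner's \cite{Ber}. In particular, the counit $\fC N\cC\to\cC$ is a Dwyer--Kan equivalence when $\cC$ is locally Kan.

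Many simplicial categories of interest are not locally Kan, including most hammock localizations and most of the categories $\fC X$ themselves. One then replaces $\cC$ by $\Ex^\infty\cC$ before taking the nerve. This certainly affects whether the result is a quasi-category. The question we settle is whether it affects the $\infty$-category that the result presents. A Quillen equivalence gives no information on this, and it has been expected that $N$ fails to preserve weak equivalences in general; see e.g.\ \cite{nF}.

The nerve is known to be correct in special cases. Bullejos and Cegarra \cite{BC} showed that for a $2$-category, where $N$ is the Duskin nerve, it has the homotopy type of the classifying space. The same was shown for simplicial groups and groupoids in \cite{Hin,MRZ,Ara1}, and for all locally Kan categories by Arakawa \cite{Ara2}. The strongest earlier statement that we know follows from Lurie's work on the scaled nerve \cite{Good}: the counit is an equivalence when the mapping spaces of $\cC$ are quasi-categories. All of these assume horn fillers in the mapping spaces. In Section~\ref{sec:cat} we prove as Theorem~\ref{thm:cat} that none are needed.

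\begin{thmalph}\label{A}
For every simplicial category $\cC$ the counit $\fC N\cC\to\cC$ is a Dwyer--Kan equivalence, and for every simplicial set $X$ the unit $X\to N\fC X$ is a categorical equivalence. A simplicial functor $f$ is a Dwyer--Kan equivalence if and only if $Nf$ is a categorical equivalence.
\end{thmalph}

It follows that $N\cC$ models the classifying space of every simplicial category, and in particular of every simplicial monoid (Corollary~\ref{cor:B}). It also follows that Joyal's model structure can be transferred along $N$, with the Dwyer--Kan equivalences as weak equivalences (Corollary~\ref{cor:transfer}).

We deduce Theorem~\ref{A} from its $(\infty,2)$-categorical refinement, which was previously known for fibrant objects \cite{Good} and is proved in Section~\ref{sec:sc} as Theorem~\ref{thm:sc}.

\begin{thmalph}\label{B}
For every category $\cC$ enriched in marked simplicial sets, the counit $\Csc\Nsc\cC\to\cC$ is a weak equivalence. The scaled nerve $\Nsc$ preserves and reflects all weak equivalences.
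\end{thmalph}

The idea is to reduce to Duskin nerves. Every simplicial category has a simplicial resolution by locally posetal $2$-categories that remains a resolution after applying $N$, and such $2$-categories are fibrant as $(\infty,2)$-categories.

In Section~\ref{sec:op} we treat operads, for which the Quillen equivalence is due to Cisinski and Moerdijk \cite{CM3}. The full statement is Theorem~\ref{thm:op}.

\begin{thmalph}\label{C}
The dendroidal homotopy coherent nerve preserves and reflects all weak equivalences of simplicial operads.
\end{thmalph}

Here we compute the nerves of operads shaped like a tree, by sorting their dendrices into multisimplicial sets. This is a version for trees of the sorting by type with which Ozornova and Rovelli \cite{OR} describe Duskin nerves of suspensions through matrices; for two objects see also Joyal's cylinders \cite[\S7]{Joy} and \cite{HK}. The argument does not use \cite{Good}, and gives a second proof of Theorem~\ref{A}.

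These results depend on the enrichment being simplicial: in Appendix~\ref{app} we show that the cubical analog of Theorem~\ref{A} is false.

\subsection*{Conventions}
Simplicial categories and operads are small. For a combinatorial model category $\cM$ we write $\gamma\colon\cM\to\cM_\infty$ for its $\infty$-categorical localization, and we use the following standard facts \cite[Ch.~7]{Cis}. The $\infty$-category $\cM_\infty$ is cocomplete; $\gamma$ inverts exactly the weak equivalences and sends homotopy colimits to colimits; and left Quillen functors induce colimit-preserving functors. We write $\Psh(A)$ for the $\infty$-category of presheaves of spaces on $A$, and regard presheaves of sets as objects of it. We put $I=\Delta[1]$.

\section{The scaled nerve of marked simplicial categories}\label{sec:sc}

We first fix notation for the nerves.

\begin{defn}
The simplicial category $\fC[n]$ has objects $0,\dots,n$. The mapping space $\fC[n](i,j)$ is empty for $i>j$, a point for $i=j$, and the cube $I^{j-i-1}$ with coordinates $t_{i+1},\dots,t_{j-1}$ for $i<j$. Composition through $k$ is the inclusion of the face $t_k=1$. The \emph{homotopy coherent nerve} is given by $(N\cC)_n=\Hom(\fC[n],\cC)$ \cite[\S1.1.5]{HTT}.

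The \emph{suspension} $\Sigma K$ of a simplicial set $K$ has objects $0,1$, the mapping space $K$ from $0$ to $1$, and no other non-identity arrows.
\end{defn}

The other common convention reverses all the cubes. Our results hold for it too, as one sees by taking opposites of all mapping spaces.

A \emph{marked}, resp.\ \emph{scaled}, simplicial set is a simplicial set with a set of $d$-simplices containing the degenerate ones, where $d=1$, resp.\ $d=2$. We call these simplices \emph{decorated}. The two categories are denoted by $\sSet^+$ and $\sSet^{\mathrm{sc}}$, and that of $\sSet^+$-enriched categories by $\sCat^+$. The symbols $\flat$ and $\sharp$ indicate the minimal and maximal decorations.

\begin{defn}
The \emph{scaled nerve} $\Nsc\cC$ of $\cC\in\sCat^+$ is the homotopy coherent nerve of the underlying simplicial category, in which a $2$-simplex is decorated if it sends the non-degenerate edge of $\fC[2](0,2)$ to a marked edge. Its left adjoint $\Csc$ is given by $\fC$, with the smallest marking that is compatible with composition and contains the edges coming from decorated $2$-simplices.
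\end{defn}

We use the following results of Lurie.
\begin{enumerate}
\item[(L1)] $\sSet^+$ is a combinatorial cartesian model category, which is simplicial with tensor $X\times K^\sharp$. Its cofibrations are the monomorphisms, and its fibrant objects are the quasi-categories with their equivalences marked \cite[\S\S3.1.3--3.1.4]{HTT}.
\item[(L2)] $\sCat^+$ is a combinatorial model category. A functor that is bijective on objects is a weak equivalence if and only if it is one on all mapping objects. The trivial fibrations are the functors that are surjective on objects and trivial fibrations on mapping objects. An object is fibrant if and only if its mapping objects are \cite[\S A.3.2]{HTT}.
\item[(L3)] $\sSet^{\mathrm{sc}}$ is a combinatorial model category whose cofibrations are the monomorphisms, and $\Csc\dashv\Nsc$ is a Quillen equivalence \cite[Thm.~4.2.7]{Good}.
\end{enumerate}

We say that an augmented simplicial set $A_\bullet\to A$ is \emph{acyclic} if it is a weak homotopy equivalence onto the discrete set $A$. The following variant of the free resolution of Dwyer and Kan \cite{DK} is designed to be preserved by $N$.

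\begin{prop}\label{resolution}
For every simplicial category $\cC$ there is an augmented simplicial object $\cC_\bullet\to\cC$ in simplicial categories, all of whose structure maps are the identity on objects, such that
\begin{enumerate}
\item every mapping space of every $\cC_p$ is the nerve of a poset;
\item $\cC_\bullet(x,y)_k\to\cC(x,y)_k$ is acyclic for all $x,y$ and $k$;
\item $(N\cC_\bullet)_n\to(N\cC)_n$ is acyclic for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O=\Ob\cC$, and let $\sCat_O$ be the category of simplicial categories with object set $O$ and identity-on-objects functors. Let $\mathcal A$ be the set of pairs $(A,f)$, where $A$ is one of the categories $\fC[n]$ or $\Sigma\Delta[k]$ and $f\colon\Ob A\to O$ is a function. Define
\[
U\colon\sCat_O\to\mathsf{Set}^{\mathcal A},\qquad
(U\cD)_{(A,f)}=\{g\colon A\to\cD\mid \Ob g=f\}.
\]
This functor has a left adjoint $F$. To form $FS$, take the disjoint union $B$ of one copy of $A$ for each $(A,f)$ and each element of $S_{(A,f)}$, and push out along $\Ob B\to O$.

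In each simplicial degree, the non-identity arrows of $B$ are exactly those with distinct source and target, and they are closed under composition. Hence an arrow of $FS$ is uniquely a string, possibly empty, of non-identity arrows of $B$ whose endpoints match in $O$ and in which no two consecutive arrows are composable in $B$. The simplicial operators preserve such strings. So each mapping space of $FS$ is a disjoint union of finite products of cubes and simplices, and is the nerve of a poset.

Let $\cC_p=(FU)^{p+1}\cC$ be the comonad resolution. We have just shown (1). The augmented simplicial object $U\cC_\bullet\to U\cC$ has an extra degeneracy, so each of its components is acyclic. The components with $A=\Sigma\Delta[k]$ give (2). The disjoint union over $f$ of the components with $A=\fC[n]$ gives (3).
\end{proof}

The next three lemmas turn acyclicity into statements about colimits.

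\begin{lem}\label{cells}
Let $\cM$ be a combinatorial model category, and let $G\colon\sSet\to\cM$ preserve colimits and send monomorphisms to cofibrations. Then $\gamma G$ is the restriction of a colimit-preserving functor $L\colon\Psh(\Delta)\to\cM_\infty$.
\end{lem}

\begin{proof}
Let $L$ be the colimit-preserving extension of $[n]\mapsto\gamma G\Delta[n]$. For a simplicial set $X$ there is a natural map
\[
LX=\colim_{\Delta[n]\to X}\gamma G\Delta[n]\longrightarrow\gamma GX,
\]
which is an equivalence when $X$ is representable. Coproducts, pushouts along monomorphisms and sequential unions of simplicial sets are also colimits in $\Psh(\Delta)$, and $G$ sends them to homotopy colimits. Both sides therefore preserve them, and we conclude by induction on skeleta.
\end{proof}

\begin{lem}\label{decorated}
Let $X_\bullet\to X$ be an augmented simplicial object in $\sSet^+$ or $\sSet^{\mathrm{sc}}$ that is acyclic on $n$-simplices for every $n$, and also on decorated simplices. Then $\colim\gamma X_\bullet\to\gamma X$ is an equivalence.
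\end{lem}

\begin{proof}
For an object $Y$, write $Y^\flat$ for its underlying simplicial set with the minimal decoration, and $E(Y)$ for its set of decorated simplices. Naturally in $Y$, the object $Y$ is the pushout of
\[
Y^\flat\longleftarrow E(Y)\times\Delta[d]^\flat\longrightarrow E(Y)\times\Delta[d]^\sharp .
\]
This is a homotopy pushout, because all objects are cofibrant and the right-hand map is a cofibration. So it suffices to prove the claim for each of the three terms. The underlying diagram of $X_\bullet\to X$ is a colimit diagram in $\Psh(\Delta)$, so Lemma~\ref{cells} for $G=(-)^\flat$ handles the first term. The diagram $E(X_\bullet)\to E(X)$ is a colimit diagram of spaces, and tensoring spaces with a fixed object preserves colimits. This handles the other two.
\end{proof}

\begin{lem}\label{homwise}
Let $\cC_\bullet\to\cC$ be an augmented simplicial object in $\sCat^+$ whose structure maps are the identity on a set of objects $O$. If $\colim\gamma\cC_\bullet(x,y)\to\gamma\cC(x,y)$ is an equivalence for all $x,y\in O$, then so is $\colim\gamma\cC_\bullet\to\gamma\cC$.
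\end{lem}

\begin{proof}
All objects of $\sSet^+$ are cofibrant, so the monoid axiom holds. By \cite[\S6]{SS}, the category $\sCat^+_O$ with fixed objects has a cofibrantly generated model structure whose weak equivalences and fibrations are detected on mapping objects.

The realization $|K_\bullet|=\int^pK_p\times\Delta[p]^\sharp$ of a simplicial object in $\sSet^+$ is the diagonal simplicial set, marked by the marked edges of $K_1$. Hence it preserves finite products. It also computes the homotopy colimit, since the latching maps of any $K_\bullet$ are monomorphisms. Applying it and its right adjoint to mapping objects gives an adjunction
\[
|-|\colon(\sCat^+_O)^{\Delta^{\op}}\rightleftarrows\sCat^+_O\colon(-)^{\Delta[\bullet]^\sharp},
\]
which is Quillen for the projective model structure. The natural map from the constant diagram functor to $(-)^{\Delta[\bullet]^\sharp}$ is a weak equivalence on fibrant objects. So its mate $|\cD_\bullet|\to\colim\cD_\bullet$ is a weak equivalence for projectively cofibrant $\cD_\bullet$ \cite[\S1.4]{Hov}.

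Choose a projectively cofibrant replacement $\cD_\bullet\to\cC_\bullet$. The composite $|\cD_\bullet|\to\colim\cD_\bullet\to\cC$ is a weak equivalence by hypothesis, and therefore so is $\colim\cD_\bullet\to\cC$. Since $\Delta^{\op}$ is connected, this colimit is also the colimit in $\sCat^+$.

It remains to see that $\cD_\bullet$ is projectively cofibrant as a diagram in $\sCat^+$, that is, that every levelwise trivial fibration $\mathcal E_\bullet\to\cD_\bullet$ has a section. Choose a section $O\to\Ob\mathcal E_0$. The degeneracies extend it to compatible maps $s_p\colon O\to\Ob\mathcal E_p$. Setting $\mathcal E'_p(x,y)=\mathcal E_p(s_px,s_py)$ defines a diagram in $\sCat^+_O$ with a map to $\mathcal E_\bullet$. The composite $\mathcal E'_\bullet\to\cD_\bullet$ is a levelwise trivial fibration in $\sCat^+_O$, so it has a section.
\end{proof}

We are ready for Theorem~\ref{B}.

\begin{thm}\label{thm:sc}
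The unit and counit of $\Csc\dashv\Nsc$ are weak equivalences at all objects, and $\Nsc$ preserves and reflects weak equivalences.
\end{thm}

\begin{proof}
We first treat the counit at $\cC^\flat$, where $\cC$ is a simplicial category. Let $\cC_\bullet\to\cC$ be as in Proposition~\ref{resolution}, and consider the square
\[
\begin{tikzcd}
\colim\gamma\,\Csc\Nsc(\cC_\bullet^\flat)\ar[r]\ar[d]&\colim\gamma\,\cC_\bullet^\flat\ar[d]\\
\gamma\,\Csc\Nsc(\cC^\flat)\ar[r]&\gamma\,\cC^\flat .
\end{tikzcd}
\]
We show that the top, right and left maps are equivalences.
\begin{itemize}
\item The only isomorphisms in a poset are the identities, so each $\cC_p^\flat$ is fibrant by (1), (L1) and (L2). By (L3), the top map is an equivalence.
\item The marked edges of $K^\flat$ correspond to the vertices of $K$. By (2) and Lemmas~\ref{decorated} and~\ref{homwise}, the right map is an equivalence.
\item For any $\cD$, the set of decorated $2$-simplices of $\Nsc(\cD^\flat)$ is naturally identified with $\coprod_{x,y,z}\cD(x,y)_0\times\cD(y,z)_0$. By (2) and (3), Lemma~\ref{decorated} applies to $\Nsc(\cC_\bullet^\flat)\to\Nsc(\cC^\flat)$. Since $\Csc$ is left Quillen and all scaled simplicial sets are cofibrant, the left map is an equivalence.
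\end{itemize}
Hence the bottom map is an equivalence.

Next let $\cD\in\sCat^+$ be arbitrary, with underlying simplicial category $\cC$. For objects $x,y$ consider
\[
\begin{tikzcd}
(\Csc\Nsc\cC^\flat)(x,y)\ar[r]\ar[d]&\cC(x,y)^\flat\ar[d]\\
(\Csc\Nsc\cD)(x,y)\ar[r]&\cD(x,y).
\end{tikzcd}
\]
The vertical maps are the identity on underlying simplicial sets. A marked edge $\alpha\colon f\to g$ of $\cD(x,y)$ defines a decorated $2$-simplex of $\Nsc\cD$ with short edges $\mathrm{id}_x,g$ and long edge $f$. This gives a marked edge of $(\Csc\Nsc\cD)(x,y)$ mapping to $\alpha$. So the bottom map is surjective on marked edges, and the square is a pushout. The left map is a cofibration, the top map is a weak equivalence, and all objects are cofibrant. Thus the bottom map is a weak equivalence. As the counit is bijective on objects, it is a weak equivalence at $\cD$.

Finally, $\Csc$ preserves and reflects weak equivalences, being a left Quillen equivalence on a category of cofibrant objects. The claim about $\Nsc$ follows by naturality of the counit, and the claim about the unit by the triangle identity.
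\end{proof}

\section{The homotopy coherent nerve of simplicial categories}\label{sec:cat}

Forgetting the markings yields Theorem~\ref{A}.

\begin{thm}\label{thm:cat}
The unit and counit of $\fC\dashv N$ are weak equivalences at all objects, for the model structures of Joyal and Bergner, and $N$ preserves and reflects weak equivalences. In particular, $N\cC\to N\Ex^\infty\cC$ is a categorical equivalence for every simplicial category $\cC$.
\end{thm}

\begin{proof}
A weak equivalence in $\sSet^+$ is a weak homotopy equivalence of underlying simplicial sets. Indeed, for a Kan complex $Z$ the object $Z^\sharp$ is fibrant, and the simplicial mapping space from $X$ to $Z^\sharp$ is $Z^X$. Now $\fC N\cC\to\cC$ underlies $\Csc\Nsc\cC^\flat\to\cC^\flat$, so it is a Dwyer--Kan equivalence by Theorem~\ref{thm:sc}. The functor $\fC$ preserves and reflects weak equivalences \cite[Thm.~2.2.5.1]{HTT}, and the other claims follow as before.
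\end{proof}

The \emph{classifying space} $B\cC$ is the diagonal of the degreewise nerve of $\cC$. Hinich \cite{Hin} constructed a natural map $B\cC\to N\cC$, and Arakawa \cite{Ara2} proved that it is a weak homotopy equivalence when $\cC$ is locally Kan.

\begin{cor}\label{cor:B}
The map $B\cC\to N\cC$ is a weak homotopy equivalence for every simplicial category $\cC$.
\end{cor}

\begin{proof}
Both $B$ and $N$ send $\cC\to\Ex^\infty\cC$ to a weak homotopy equivalence. For $B$ this holds because the diagonal preserves levelwise weak equivalences, and for $N$ it follows from Theorem~\ref{thm:cat}. Now apply Arakawa's theorem to $\Ex^\infty\cC$.
\end{proof}

\begin{cor}\label{cor:transfer}
Simplicial categories carry a combinatorial model structure in which $f$ is a weak equivalence or a fibration if and only if $Nf$ is one in Joyal's model structure. Its weak equivalences are the Dwyer--Kan equivalences.
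\end{cor}

\begin{proof}
Let $J$ be a set of generating trivial cofibrations for Joyal's model structure. By the transfer theorem \cite[Thm.~11.3.2]{Hir}, it suffices that $N$ send relative $\fC J$-cell complexes to categorical equivalences. These are trivial cofibrations in Bergner's model structure, so both claims follow from Theorem~\ref{thm:cat}.
\end{proof}

\section{The dendroidal nerve of simplicial operads}\label{sec:op}

Operads are coloured and symmetric, and may have nullary operations. We recall some notation from \cite{MW}. A tree $T$ with edge set $E(T)$ freely generates an operad $\Omega(T)$ with colours $E(T)$. It has one operation $(e_1,\dots,e_n;e)$ if there is a subtree with leaves $e_1,\dots,e_n$ and root $e$, and none otherwise. The category $\Omega$ consists of trees and maps between these operads. Dendroidal sets are presheaves on $\Omega$, the representables are written $\Omega[T]$, and $\eta$ is represented by the tree with no vertices. We write $\inn(R)$ for the set of inner edges of a tree $R$.

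\begin{defn}
The simplicial operad $W(T)$ is obtained from $\Omega(T)$ by replacing the operation given by a subtree $R$ with the cube $I^{\inn(R)}$. Composition is grafting, a new inner edge receiving the coordinate $1$. A map $\alpha\colon S\to T$ acts on these cubes by
\[
(\alpha_*t)_d=\max\{t_c\mid c\in\inn(R),\ \alpha(c)=d\},\qquad\max\varnothing=0 .
\]
The \emph{dendroidal homotopy coherent nerve} of a simplicial operad $P$ is given by $(N_dP)_T=\Hom(W(T),P)$. Its left adjoint is denoted by $W_!$.
\end{defn}

We use the following results of Cisinski and Moerdijk.
\begin{enumerate}
\item[(CM1)] $\dSet$ is a combinatorial model category whose cofibrations are the normal monomorphisms. Representables are normal, an object mapping to a normal one is normal, and a monomorphism into a normal object is normal. Normal objects are built skeleton by skeleton from the inclusions $\partial\Omega[T]\to\Omega[T]$ \cite{CM1}.
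\item[(CM2)] The inclusion $\mathrm{Sc}[T]\to\Omega[T]$ of the Segal core is a trivial cofibration. Here $\mathrm{Sc}[T]$ is the union of the edges of $T$ and the corollas at its vertices \cite[\S2]{CM2}.
\item[(CM3)] Simplicial operads form a model category $\sOp$, in which the weak equivalences are the essentially surjective maps that are weak homotopy equivalences on spaces of operations. The map $P\to\Ex^\infty P$ is a fibrant replacement, and $W_!\dashv N_d$ is a Quillen equivalence \cite[\S1, \S8]{CM3}.
\end{enumerate}

\begin{lem}\label{dcells}
The functor $\gamma\colon\dSet\to\dSet_\infty$ is the restriction of a colimit-preserving functor $L\colon\Psh(\Omega)\to\dSet_\infty$. In particular, $\gamma X\simeq\colim_{\Omega[S]\to X}\gamma\Omega[S]$ for every dendroidal set $X$.
\end{lem}

\begin{proof}
Define $L$ and $LX\to\gamma X$ as in Lemma~\ref{cells}. The same induction shows that this map is an equivalence for normal $X$. For general $X$, choose a trivial fibration $q\colon X'\to X$ with $X'$ normal. It suffices to show that $L$ inverts $q$. Colimits in $\Psh(\Omega)$ are stable under pullback, so $q$ is a colimit of the maps $X'\times_X\Omega[S]\to\Omega[S]$. These are trivial fibrations between normal objects, and so $L$ inverts them.
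\end{proof}

We now sort the dendrices of a dendroidal set lying over a tree $T$. A \emph{face} of $T$ is a map $F\to T$ that is injective on edges, taken up to isomorphism over $T$. The faces form a poset $\mathcal F$ with greatest element $T$.

\begin{defn}
Given a tree $F$ and $a=([a_e])_e\in\Delta^{E(F)}$, let $F\langle a\rangle$ be the tree obtained by replacing each edge $e$ with a linear chain of edges $(e,0),\dots,(e,a_e)$, listed towards the root. Given $X\to\Omega[T]$ and a face $F$, let $X_F(a)$ be the set of dendrices of $X$ lying over $F\langle a\rangle\to F\to T$. This is an $E(F)$-fold simplicial set, whose diagonal we denote by $|X_F|$.
\end{defn}

\begin{rmk}\label{shapes}
Every map $S\to T$ factors as a degeneracy followed by a face $F=\im S$, so it is isomorphic over $T$ to some $F\langle a\rangle\to T$. The operations of $\Omega(F\langle a\rangle)$ are the unary ones from $(e,i)$ to $(e,j)$ for $i\le j$, together with all $((e_1,i_1),\dots,(e_n,i_n);(e,j))$ for which $(e_1,\dots,e_n;e)$ is a non-identity operation of $\Omega(F)$. Hence there are maps $F\langle b\rangle\to F'\langle a\rangle$ over $T$ only if $F\le F'$, and they are then exactly the families of monotone maps $[b_e]\to[a_e]$ for $e\in E(F)$.
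\end{rmk}

\begin{ex}
If $T$ is the linear tree with two edges and $X$ is the Duskin nerve of the suspension of a category $\cD$, then $X_T(k,l)$ is the set of matrices $[k]\times[l]^{\op}\to\cD$ \cite{OR}.
\end{ex}

For $Y\to\Omega[T]$ we write $Y^0$ for the disjoint union of the pullbacks of $Y$ along the edges $\eta\to\Omega[T]$.

\begin{prop}\label{types}
Let $p\colon X\to\Omega[T]$ be a map such that $X^0\to\Omega[T]^0$ is an isomorphism and $|X_F|$ is weakly contractible for every face $F$. Then $p$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $J$ be the category of dendrices $\Omega[S]\to X$. By Lemma~\ref{dcells}, $\gamma p$ is the composite
\[
\colim_J\gamma\Omega[S]\xrightarrow{\ p'\ }\colim_J\gamma\Omega[\im S]\xrightarrow{\ p''\ }\gamma\Omega[T].
\]

For a face $F$, let $J_F\subset J$ be the full subcategory where $F\le\im S$. By Remark~\ref{shapes}, the full subcategory of $J_F$ where $F=\im S$ is coreflective: the coreflection restricts a dendrex along $F\langle a|_{E(F)}\rangle\to F'\langle a\rangle$. By the same remark, this subcategory is equivalent to the category of elements of $X_F$, whose nerve has the homotopy type of $|X_F|$. So $J_F$ is weakly contractible. By Quillen's Theorem A \cite[Thm.~4.1.3.1]{HTT}, the functor $\im\colon J\to\mathcal F$ is cofinal. As $T$ is terminal in $\mathcal F$, the map $p''$ is an equivalence.

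For $S=F\langle a\rangle$, we claim that the natural square
\[
\begin{tikzcd}
\Omega[S]^0\ar[r]\ar[d]&\Omega[S]\ar[d]\\
\Omega[F]^0\ar[r]&\Omega[F]
\end{tikzcd}
\]
is a homotopy pushout. The object $\Omega[S]^0$ is the disjoint union of the representables on the chains $(e,0),\dots,(e,a_e)$. Put $B=\Omega[S]^0\cup\mathrm{Sc}[S]$. The inclusion $\mathrm{Sc}[S]\to B$ is a pushout of the Segal core inclusions of these chains, so $B\to\Omega[S]$ is a weak equivalence by (CM2). Collapsing the chains gives $B\amalg_{\Omega[S]^0}\Omega[F]^0=\mathrm{Sc}[F]$, which is a homotopy pushout by (CM1). The claim follows from (CM2) for $F$.

Taking the colimit of these squares over $J$, we see that $p'$ is a pushout of
\[
p^0\colon\colim_J\gamma\Omega[S]^0\longrightarrow\colim_J\gamma\Omega[\im S]^0 .
\]
Both sides map compatibly to $\gamma\Omega[T]^0=\coprod_{e\in E(T)}\gamma\eta$, and we check that both maps are equivalences. The source of $p^0$ is $\gamma X^0$, by stability of colimits under pullback and Lemma~\ref{dcells}, and $X^0\cong\Omega[T]^0$. The target is the coproduct over $e$ of the colimit of the diagram that equals $\gamma\eta$ on $J_e$ and is initial elsewhere; here the edge $e$ is regarded as a face. No morphism of $J$ leaves $J_e$, so this diagram is left Kan extended from $J_e$. Its colimit is $\gamma\eta$, since $J_e$ is weakly contractible. Thus $p^0$, and with it $p'$, is an equivalence.
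\end{proof}

A simplicial set is \emph{simplicially contractible} if its identity is joined to a constant map by a finite zigzag of simplicial homotopies. This property is invariant under simplicial homotopy equivalence. It is also preserved by the following functor, which is the left mapping space of $N\Sigma M$; compare \cite[\S2.2.2]{HTT}.

\begin{defn}\label{row}
For a simplicial set $M$, a $k$-simplex of $\Row(M)$ is a functor $\fC[k+1]\to\Sigma M$ sending $0$ to $0$ and all other objects to $1$. Explicitly, it is a tuple of maps $\varphi^j\colon I^j\to M$ for $0\le j\le k$, with coordinates $u_0,\dots,u_{j-1}$, such that
\[
\varphi^j|_{u_i=1}=\varphi^i(u_0,\dots,u_{i-1})\qquad\text{for }i<j.
\]
A map $\theta\colon[l]\to[k]$ acts by $(\theta^*\varphi)^j(u)=\varphi^{\theta(j)}(w)$, where $w_m=\max\{u_i\mid i<j,\ \theta(i)=m\}$.
\end{defn}

\begin{lem}\label{rowcontr}
If $M$ is simplicially contractible, then so is $\Row(M)$.
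\end{lem}

\begin{proof}
The functor $\Row$ preserves finite products. The simplicial set $\Row(I)$ has two vertices, coming from those of $I$, and the edge with $\varphi^1=\mathrm{id}_I$ joins them. So a homotopy $M\times I\to M$ between $f$ and $g$ induces a homotopy $\Row(M)\times I\to\Row(M\times I)\to\Row(M)$ between $\Row(g)$ and $\Row(f)$. Moreover, $\Row$ sends constant maps to constant maps.
\end{proof}

\begin{defn}
A \emph{thickening} of a tree $T$ is a map of simplicial operads $P\to\Omega(T)$ that is the identity on colours, such that each $P(e;e)$ is a point, and $P(e_1,\dots,e_n;e)$ is simplicially contractible for every operation $(e_1,\dots,e_n;e)$ of $\Omega(T)$.
\end{defn}

\begin{prop}\label{thick}
If $P$ is a thickening of $T$, then $N_dP\to N_d\Omega(T)=\Omega[T]$ is a weak equivalence.
\end{prop}

\begin{proof}
We apply Proposition~\ref{types} to $X=N_dP$. Its first hypothesis holds because each $P(e;e)$ is a point. The pullback of $P$ to a face $F$ is a thickening of $F$ and gives the same multisimplicial set $X_F$. So it suffices to show, for all thickenings of all trees, that $|X_T|$ is weakly contractible. We induct on the number of vertices. If there are none, $X_T$ is a point.

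Otherwise, let $r$ be the root of $T$, let $v$ be the vertex above it, with inputs $e_1,\dots,e_n$, and let $T_i$ be the largest subtree with root $e_i$. Restriction defines a map
\[
\rho\colon X_T(a)\longrightarrow\prod_{i=1}^nX_{T_i}(a|_{E(T_i)}),
\]
whose target does not depend on $a_r$ and has weakly contractible diagonal by induction. Fix $a_e$ for all $e\neq r$, and fix an element $\sigma$ of the target. As $k=a_r$ varies, the fibers over $\sigma$ form a simplicial set $Z$. We will show that $Z$ is weakly contractible. Then $\rho$ is a weak equivalence in the direction $a_r$ for all values of the other indices, hence on diagonals, which completes the induction.

Let $S_k$ be the tree $T\langle a\rangle$ with $a_r=k$, and let $\mathcal R$ be the set of subtrees of $S_0$ containing $v$. For $R\in\mathcal R$, let $P(R)$ be the space of operations of $P$ with output $r$ whose inputs are indexed by the leaves of $R$ and coloured by their images in $T$. Cutting $R$ at $d\in\inn(R)$ gives a lower part $R_d\in\mathcal R$ and an upper part $R^d$. The element $\sigma$ prescribes a map $\sigma_{R^d}$ from $I^{\inn(R^d)}$ to the corresponding space of operations of $P$. Define
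\[
M\subset\prod_{R\in\mathcal R}P(R)^{I^{\inn(R)}}
\]
to be the simplicial subset of families $(\varphi_R)$ satisfying
\begin{equation}\label{cut}\tag{$*$}
\varphi_R|_{t_d=1}=\varphi_{R_d}\circ_d\sigma_{R^d}\qquad\text{for all }R\in\mathcal R\text{ and }d\in\inn(R).
\end{equation}

We first show that $Z\cong\Row(M)$. A map $W(S_k)\to P$ over $\Omega(T)$ consists of a map from the cube of each subtree of $S_k$ having a vertex to the corresponding space of operations, compatibly with cutting at each inner edge. On subtrees above $v$ it is prescribed by $\sigma$. On subtrees of the root chain it must be constant at the identity, as $P(r;r)$ is a point. Every other subtree is obtained by extending some $R\in\mathcal R$ down to an edge $(r,j)$ with $0\le j\le k$. Its cube is $I^{\inn(R)}\times I^j$, where the coordinate $u_i$ of $I^j$ belongs to $(r,i)$. Compatibility with the cuts at edges of $\inn(R)$ says that for each $j$ these maps form a map $\varphi^j\colon I^j\to M$. Compatibility with the cuts at the edges $(r,i)$ is the condition of Definition~\ref{row}. The simplicial operators agree by the formula for $\alpha_*$.

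We next show that $M$ is simplicially contractible. Evaluation at the corolla of $v$ is a map $\pi\colon M\to P(e_1,\dots,e_n;r)$. It has a section $\iota$, where $\iota(p)_R$ is the composite of $p$ with the $\sigma_{R^d}$ for all inputs $d$ of $v$ that are inner in $R$. This family satisfies \eqref{cut} because $\sigma$ respects composition. Define $H\colon M\times I\to M$ by
\[
H(\varphi,s)_R(t)=\varphi_R(t^s),\qquad
t^s_d=\begin{cases}\max(t_d,s)&\text{if $d$ is an input of $v$,}\\ t_d&\text{otherwise.}\end{cases}
\]
This preserves \eqref{cut}, because $t_d=1$ implies $t^s_d=1$ and no input of $v$ is an inner edge of an upper part $R^d$. We have $H(-,0)=\mathrm{id}$, and $H(-,1)=\iota\pi$ by \eqref{cut}. So $M$ is simplicially homotopy equivalent to $P(e_1,\dots,e_n;r)$, which is simplicially contractible.

By Lemma~\ref{rowcontr}, $Z$ is simplicially contractible, and in particular weakly contractible.
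\end{proof}

For a simplicial set $K$, let $P^K$ be the operad with the colours of $P$ obtained by applying $(-)^K$ to all spaces of operations. The formula $\Map(V,P)_m=\Hom(V,P^{\Delta[m]})$ makes $\sOp$ a simplicially enriched category. A \emph{homotopy} between maps of operads is an edge of such a mapping space.

The functor $(-)^I$ has a left adjoint $-\otimes I$. Namely, $V\otimes I$ has the colours of $V$, and in degree $m$ it is the coproduct, among operads with these fixed colours, of one copy of $V_m$ for each $m$-simplex of $I$. This is the usual tensor in a category of simplicial objects \cite[\S II.2]{GJ}.

\begin{lem}\label{cylinder}
Both $W(T)$ and $W(T)\otimes I$ are thickenings of $T$.
\end{lem}

\begin{proof}
For $W(T)$ this is clear. The projection $W(T)\otimes I\to W(T)$ is a homotopy equivalence of operads, since $I\to\Delta[0]$ is a simplicial homotopy equivalence. So it is a simplicial homotopy equivalence on each space of operations. An operation of $W(T)\otimes I$ with profile $(e;e)$ is a composite of operations from copies of $W(T)$, whose images in $\Omega(T)$ compose to the identity. As $\Omega(T)$ is free, all these images are identities. So all the factors lie in copies of $W(T)(e;e)$, and are identities too.
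\end{proof}

The method of acyclic models now lets us pass from trees to all operads.

\begin{prop}\label{homotopy}
If there is a homotopy between $f_0,f_1\colon P\to P'$, then $\gamma N_df_0\simeq\gamma N_df_1$.
\end{prop}

\begin{proof}
Let $J$ be the category of dendrices $\sigma\colon W(T)\to P$ of $N_dP$, and put
\[
A=\colim_J\gamma N_dW(T),\qquad A'=\colim_J\gamma N_d(W(T)\otimes I).
\]
By Lemma~\ref{cylinder} and Proposition~\ref{thick}, both $N_dW(T)$ and $N_d(W(T)\otimes I)$ map to $\Omega[T]$ by weak equivalences. So the projection $A'\to A$ is an equivalence, and its two sections $i_0,i_1\colon A\to A'$, given by the endpoints of $I$, are homotopic.

The unit $\Omega[T]\to N_dW(T)$ is a section of $N_dW(T)\to\Omega[T]$, hence a weak equivalence. By Lemma~\ref{dcells}, the map $c\colon A\to\gamma N_dP$ induced by the maps $\sigma$ is therefore an equivalence.

The homotopy is a map $P\otimes I\to P'$. Its composites with the maps $\sigma\otimes I$ induce $h\colon A'\to\gamma N_dP'$, and
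\[
\gamma N_df_0\circ c\simeq hi_0\simeq hi_1\simeq\gamma N_df_1\circ c .\qedhere
\]
\end{proof}

The last step towards Theorem~\ref{C} follows the pattern of the bisimplicial proof that $K\to\Ex K$ is a weak equivalence \cite[\S III.4]{GJ}. The comparison of mapping spaces in it is used for fibrant operads in \cite[\S8]{CM3}.

\begin{thm}\label{thm:op}
The functor $N_d\colon\sOp\to\dSet$ preserves and reflects weak equivalences. For a normal dendroidal set $X$ and any simplicial operad $P$, a map $W_!X\to P$ is a weak equivalence if and only if its adjunct $X\to N_dP$ is one.
\end{thm}

\begin{proof}
By (CM3), both statements hold for fibrant operads. So it suffices to show that $N_dP\to N_d\Ex^\infty P$ is a weak equivalence for every $P$. Put
\[
Y(P)=\colim_{[m]\in\Delta^{\op}}N_d(P^{\Delta[m]})\in\Psh(\Omega).
\]
Each map $P\to P^{\Delta[m]}$ is a homotopy equivalence of operads, so $\gamma N_d$ inverts it by Proposition~\ref{homotopy}. By Lemma~\ref{dcells}, the natural map
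\[
\gamma N_dP\longrightarrow\colim_{[m]\in\Delta^{\op}}\gamma N_d(P^{\Delta[m]})\simeq LY(P)
\]
is then an equivalence. It remains to show that $Y(P)\to Y(\Ex^\infty P)$ is an equivalence, which we check at each tree $T$.

The value of $Y(P)$ at $T$ is the homotopy type of $\Map(W(T),P)$. The projection $W(T)\to\Omega(T)$ has a section, which sets all coordinates equal to $1$. Replacing every coordinate $t_d$ by $\max(t_d,s)$ respects composition, and defines a homotopy from the identity of $W(T)$ to the composite $W(T)\to\Omega(T)\to W(T)$. Hence $\Map(W(T),P)$ is simplicially homotopy equivalent, naturally in $P$, to
\[
\Map(\Omega(T),P)=\coprod_{c}\ \prod_{v}P\bigl(c(\text{inputs of }v);c(\text{output of }v)\bigr).
\]
Here $c$ runs over the functions from $E(T)$ to the colours of $P$, and $v$ over the finitely many vertices of $T$. This expression sends $P\to\Ex^\infty P$ to a weak homotopy equivalence.
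\end{proof}

\begin{rmk}
Simplicial sets are normal as dendroidal sets, and on them and on simplicial categories the adjunction $W_!\dashv N_d$ restricts to $\fC\dashv N$. Applying Theorem~\ref{thm:op} to the identity of $N\cC$ thus reproves Theorem~\ref{thm:cat}. By Theorems~\ref{thm:sc} and~\ref{thm:op}, the proof of Corollary~\ref{cor:transfer} also applies unchanged to $\Nsc$ and $N_d$.
\end{rmk}

\appendix

\section{A cubical counterexample}\label{app}

Consider cubical sets with faces, degeneracies and max-connections, with their usual tensor product. Reading the cubes in $\fC[n]$ as representable cubical sets $\square^m$ defines a coherent nerve $N_\square$ for categories enriched in cubical sets; see \cite{KV}.

\begin{prop}
The inclusion $\Sigma\partial\square^3\to\Sigma\square^3$ induces an isomorphism on $N_\square$. Hence $N_\square$ does not reflect weak equivalences, and its counit is not always a weak equivalence.
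\end{prop}

\begin{proof}
Take an $n$-simplex of $N_\square\Sigma\square^3$ that is not constant on objects. It sends $0,\dots,k$ to $0$ and $k+1,\dots,n$ to $1$, for some $0\le k<n$. All of its maps to $\square^3$ are restrictions of its value $\varphi\colon\square^{n-1}\to\square^3$ on the mapping object from $0$ to $n$. Compatibility with composition implies that $\varphi|_{t_k=1}$ is independent of $t_i$ for $i<k$, and that $\varphi|_{t_{k+1}=1}$ is independent of $t_i$ for $i>k+1$, whenever these coordinates exist.

Each non-constant component of $\varphi$ has the form $\max_{i\in A}t_i$, and the non-empty sets $A$ of different components are disjoint. By the above, a set $A$ containing some $i\le k$ contains $k$, and a set $A$ containing some $i\ge k+1$ contains $k+1$. So at most two of the three components are non-constant, and $\varphi$ factors through $\partial\square^3$.

The last claim follows because $\partial\square^3\to\square^3$ is not a weak equivalence.
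\end{proof}

\end{document}
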